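\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathcal{Z}}
\def\N{\mathcal{N}}
\def\I{\mathcal{I}}
\def\M{\mathcal{M}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\bl{{\boldsymbol\lambda}}
\let\eps=\varepsilon

\begin{document}

\title[Return times of $T,T^{-1}$ transformations]{Return times of $T,T^{-1}$ transformations via Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of P\`ene and Saussol on the moments and the limit laws of the process of returns to small balls for generalized $T,T^{-1}$ transformations. We freeze the scenery and take a Laplace transform in the gaps between returns. One resolvent estimate then treats all the regimes, and the associated $\ZZ$-extension, at once. No local limit theorem is used, so periodic walks such as the simple random walk are also covered.
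\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Quantitative recurrence asks how long an orbit takes to revisit a small set. For a strongly mixing probability preserving system, the rescaled visits to a typical small ball are asymptotically Poissonian (see \cite{book}). For $\ZZ$-extensions, whose invariant measure is infinite, other laws appear \cite{Yassine}. P\`ene and Saussol \cite{PS} discovered that generalized $T,T^{-1}$ transformations, a family modelled on the example studied by Kalikow \cite{Kalikow}, display both behaviours, as well as an intermediate one. The purpose of this article is to prove their theorem in a simpler way.

Let $(X,f,\mu)$ be a mixing subshift of finite type with a Gibbs measure. Let $(Y,g,\nu)$ be an invertible probability preserving system on a metric space, and let $h\colon X\to\ZZ$ have mean zero. The transformation in question acts on $(X\times Y,\rho)$, where $\rho:=\mu\otimes\nu$, by
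\[
F(x,y)=\big(f(x),g^{h(x)}(y)\big).
\]
Thus $F^k(x,y)=(f^k(x),g^{h_k(x)}(y))$, with $h_k:=\sum_{i=0}^{k-1}h\circ f^i$. When $Y$ is also a subshift, the limit of the return process found in \cite{PS} depends on the dimensions $d_\mu$ and $d_\nu$ of the two measures. It is
\begin{itemize}
\item a Poisson process if $d_\mu>d_\nu$;
\item a Poisson process run with the Brownian local time at $0$ if $d_\mu<d_\nu$;
\item in some cases where $d_\mu=d_\nu$, a Poisson process run with the sum of the local times at $0$ and at a Poisson set of other levels.
\end{itemize}
All these laws come from the key result \cite[Theorem 3.3]{PS}, an approximation of the moments of the return process which is uniform in the centre of the ball.

The proof in \cite{PS} estimates the probability of returning at prescribed times. It requires an operator local limit theorem with remainder, a deviation bound for the walk, a multiscale decomposition of the times into clusters, Riemann sums for a singular kernel, and a combinatorial identification of the limit. These five ingredients can be avoided by summing over time \emph{before} estimating anything. We weight the gaps between returns exponentially, and we freeze the scenery, that is, the set $S$ of levels $\ell$ for which $g^\ell(y)$ lies in the target. The passage from one return to another is then a single operator. It is close to a rank one operator multiplied by the Brownian Green function
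\[
G_\lambda(s)=\frac{1}{\sigma\sqrt{2\lambda}}\,e^{-\sqrt{2\lambda}\,|s|/\sigma},
\]
where $\sigma^2$ is the asymptotic variance of $h$. This kernel is bounded, continuous and exponentially decreasing, so the approximations can simply be multiplied and summed over $S$. The result is Kac's formula for the moments of the limit process.

The tools are classical. Computing moments through Laplace transforms in time is the method of Darling and Kac \cite{DK}; see \cite[Chapter 3]{Aaronson} for dynamical systems and \cite{FP} for Kac's formula. Integrating the local time against a rescaled scenery goes back to Kesten and Spitzer \cite{KS}. Potential kernels of $\ZZ^d$-extensions are studied with perturbed transfer operators in \cite{PT,Thomine}. From \cite{PS} we keep the use of moments, the expression of multiple returns as a product of operators, and the grouping of nearby levels of the scenery. For the $\ZZ$-extension alone, Bansard-Tresse \cite{BT1,BT2} has another route to the limit law, for targets that stay in a fixed uniform set. Auer \cite{Auer} proves Poisson laws for some $T,T^{-1}$ maps of high rank.

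The main result, Theorem~\ref{main}, is stated in Section~\ref{secdist}, where the limit laws are deduced from it. It is proved in Section~\ref{secmom}. Section~\ref{secZ} deals with the $\ZZ$-extension, and the appendix with the limit process. The almost sure recurrence rate, a separate result of \cite{PS}, is not revisited here.

\section{Convergence in distribution}\label{secdist}

\subsection{The point process and its moments}
For $z=(x,y)$ and $0<r<1$, the ball of radius $r$ around $z$ is $A\times D$, and we write
\[
A:=B_r^X(x),\quad D:=B_r^Y(y),\quad p:=\mu(A),\quad q:=\nu(D),\quad \Delta:=|\log r|^2 .
\]
Only balls of positive measure are considered.

\begin{hypothesis}\label{hyp}
\leavevmode
\begin{itemize}
\item[(I)] $(X,f)$ is a one-sided mixing subshift of finite type, and $\mu$ is the equilibrium state of a H\"older potential. The ball $A$ is the cylinder $[x_0\dots x_{M-1}]$, where $M=1+\lfloor|\log r|/\lambda_X\rfloor$ for a constant $\lambda_X>0$.
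\item[(II)] For all $2\le J\le K$, as $r\to0$,
\[
\nu\Big(\bigcap_{j=1}^Kg^{-\ell_j}D\Big)=(1+o(1))\,\nu\Big(\bigcap_{j<J}g^{-\ell_j}D\Big)\,\nu\Big(\bigcap_{j\ge J}g^{-\ell_j}D\Big),
\]
uniformly in $y$ and in the integers $\ell_1<\dots<\ell_K$ with $\ell_J-\ell_{J-1}>\Delta$.
\item[(III)] $h(x)$ depends only on $x_0$, and $\mu(h)=0$. We set $\sigma^2:=\lim_k\mu(h_k^2)/k$.
\item[(IV)] The sums of $h$ over the periodic orbits of $f$ generate the group $\ZZ$.
\end{itemize}
\end{hypothesis}

These conditions follow from \cite[Hypothesis 3.2]{PS}. There, (II) is assumed with an error that decreases exponentially once the gap exceeds a multiple of $|\log r|$, as it does for a Gibbs measure on a mixing subshift of finite type. In place of (IV), it is assumed there that $h$ is not cohomologous to a function with values in a sublattice.\footnote{To see that this implies (IV), suppose that all periodic sums lie in $d\ZZ$, with $d\ge2$. Fix a letter $o$. For each letter $b$ choose an admissible word from $o$ to $b$, and let $\chi(b)$ be the sum of $h$ over its letters, the last one excluded. If $bb'$ is admissible, we get two words from $o$ to $b'$. Closing both by the same word back to $o$ shows that $\chi(b)+h(b)-\chi(b')\in d\ZZ$. Hence $h+\chi-\chi\circ f$ is $d\ZZ$-valued.}

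We recall the Gibbs property \cite{Bowen}. There are $C>1$ and $\vartheta<1$ such that, for every cylinder $E$ of length $k\geq1$ and every cylinder $E'$ with $E\cap f^{-k}E'\ne\emptyset$,
\begin{equation}\label{gibbs}
C^{-k}\le\mu(E)\le C\vartheta^k,\qquad C^{-1}\le\frac{\mu(E\cap f^{-k}E')}{\mu(E)\mu(E')}\le C .
\end{equation}

The time scale and the two parameters of the problem are
\[
n=n_r(z):=\frac1{\max(p^2,pq)},\qquad \alpha_r(z):=np^2,\qquad \beta_r(z):=npq .
\]
The pair $(\alpha_r,\beta_r)$ lies in the compact set $\Gamma:=\{(\alpha,\beta)\in[0,1]^2:\max(\alpha,\beta)=1\}$. We study the point process
\[
\N_r^z(z'):=\sum_{k\ge1\,:\,F^k(z')\in A\times D}\delta_{k/n}
\]
under $\rho(\cdot\,|A\times D)$, and we denote the corresponding expectation by $\EE_{r,z}$. Short returns are measured by $\eta_r(z):=\eta^X_r(x)+\eta^Y_r(y)$, where, $\tau$ denoting first return times,
\[
\eta^X_r(x):=\mu(\tau^f_A\le\Delta\,|A),\qquad \eta^Y_r(y):=\nu(\tau^g_D\le\Delta\,|D).
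\]

We now define the limit. Let $B$ be a Brownian motion of variance $\sigma^2$, and let $L_t(s)$ be its jointly continuous occupation density. For $(\alpha,\beta)\in\Gamma$ set
\[
\xi_{\alpha,\beta}:=\sqrt\alpha\,(\delta_0+\mathcal P)\quad\text{if }\alpha>0,\qquad \xi_{0,1}:=\text{Lebesgue measure on }\RR,
\]
where $\mathcal P$ is a Poisson process on $\RR$ of intensity $\beta/\sqrt\alpha$, independent of $B$. Conditionally on $B$ and $\xi_{\alpha,\beta}$, let $\Z_{\alpha,\beta}$ be a Poisson process on $(0,\infty)$ whose mean number of points in $(0,t]$ is
\[
\Lambda_t:=\int_\RR L_t(s)\,d\xi_{\alpha,\beta}(s).
\]
This is the process of \cite{PS}. Indeed, $\Z_{0,1}$ is a standard Poisson process. For $\alpha>0$, by superposition, $t\mapsto\Z_{\alpha,\beta}((0,t])$ has the law of $t\mapsto\int\mathcal P'_s(L_t(s))\,d(\delta_0+\mathcal P)(s)$, where the $\mathcal P'_s$ are independent Poisson processes of intensity $\sqrt\alpha$.

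\begin{theorem}\label{main}
Assume Hypothesis~\ref{hyp}. Let $0=t_0<t_1<\dots<t_K$, let $m_1,\dots,m_K$ be nonnegative integers with sum $m\ge1$, and set
\[
\Theta(\N):=\prod_{v=1}^K\N((t_{v-1},t_v])^{m_v}.
\]
There is a bounded function $\eps$, with $\eps(r)\to0$ as $r\to0$, such that for all $r$ and $z$
\begin{equation}\label{bound}
\Big|\EE_{r,z}\big[\Theta(\N_r^z)\big]-\EE\big[\Theta(\Z_{\alpha_r(z),\beta_r(z)})\big]\Big|\le|\log r|^{2m+1}\eta_r(z)+\eps(r).
\end{equation}
Moreover $\EE[\Theta(\Z_{\alpha,\beta})]$ is continuous in $(\alpha,\beta)\in\Gamma$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.3]{PS}. The bound there is a constant times a sum of nonnegative terms, which include
\[
|\log r|^{3^m+m}\Big(\mu\big(\tau_A^f\le|\log r|^{3^m}\big|A\big)+\nu\big(\tau_D^g\le|\log r|^{3^m}\big|D\big)\Big),
\]
as well as $|\log r|^{-1/2}$ and $\eps_0(|\log r|^2/n_r)$, for some bounded continuous $\eps_0$ vanishing at $0$. For $r\le1/e$, the displayed term dominates $|\log r|^{2m+1}\eta_r$. Also $|\log r|^2/n_r\ge p^2\ge r^{C'}$ for some $C'$, by \eqref{gibbs}, so it suffices to choose $\eps_0$ nondecreasing with $\eps_0(r^{C'})\ge\eps(r)$. For $r>1/e$, the right side of \eqref{bound} is bounded, and is absorbed by the term $|\log r|^{-1/2}$.
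\end{remark}

\subsection{Limit laws}
Point processes are considered with the vague topology.

\begin{corollary}[Conditional convergence]\label{cond}
Assume Hypothesis~\ref{hyp}. Let $r_i\to0$ and $z_i$ be such that $|\log r_i|^m\eta_{r_i}(z_i)\to0$ for every $m$, and such that $(\alpha_{r_i}(z_i),\beta_{r_i}(z_i))\to(\alpha,\beta)$. Then $\N_{r_i}^{z_i}$, under $\rho$ conditioned on the corresponding ball, converges in distribution to $\Z_{\alpha,\beta}$. Moreover the law of $\Z_{\alpha,\beta}$ depends continuously on $(\alpha,\beta)\in\Gamma$.
\end{corollary}

\begin{proof}
Let $\psi=\sum_vc_v1_{(t_{v-1},t_v]}$ with $c_v\ge0$. By Theorem~\ref{main}, the moments of $\N_{r_i}^{z_i}(\psi)$ converge to those of $V:=\Z_{\alpha,\beta}(\psi)$. Lemma~\ref{growth} gives $\sum_m\EE[V^m]^{-1/(2m)}=\infty$. This is Carleman's condition on the half-line \cite[Chapter 4]{Schmudgen}: no other law on $[0,\infty)$ has the moments of $V$. Hence $\N_{r_i}^{z_i}(\psi)$ converges in distribution to $V$. The Laplace transforms of the vectors $(\N_{r_i}^{z_i}((t_{v-1},t_v]))_v$ therefore converge, and this gives the convergence of the point processes \cite[Chapters 5 and 16]{Kallenberg}. The same argument applies to $\Z_{\alpha_i,\beta_i}$ when $(\alpha_i,\beta_i)\to(\alpha,\beta)$.
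\end{proof}

In the rest of this section, $(Y,g)$ is a two-sided mixing subshift of finite type, not reduced to a point, and $\nu$ is the equilibrium state of a H\"older potential. The ball $D$ fixes either the coordinates $0,\dots,k$ or the coordinates $-k,\dots,k$, where $k=\lfloor|\log r|/\lambda_Y\rfloor$. The balls of radius $r$ then form a partition, and the return process $\N_r(z):=\N_r^z(z)$ agrees with $\N_r^z$ on the ball around $z$.

\begin{lemma}\label{short}
There is $\epsilon>0$ such that $\int\eta_r^X\,d\mu=O(r^{\epsilon})$, and $\eta^X_r(x)=O(r^\epsilon)$ for $\mu$-almost every $x$. The same holds for $\eta_r^Y$.
\end{lemma}

\begin{proof}
Once $x_0,\dots,x_{k-1}$ are given, the condition $f^k(x)\in B_r^X(x)$ prescribes the next $M$ letters. By \eqref{gibbs} it has probability $O(\vartheta^M)$. Since $\Delta\le\lambda_X^2M^2$, the function $\eta_r^X$ is at most $\mu(\tau_A^f\le\lambda_X^2M^2|A)$, whose integral in $x$ is thus $O(M^2\vartheta^M)$. Markov's inequality and the Borel--Cantelli lemma in $M$ give the almost sure bound. The proof for $Y$ is identical.
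\end{proof}

\begin{corollary}\label{uncond}
Assume Hypothesis~\ref{hyp}, with $Y$ as above. If $(\alpha_r,\beta_r)$ converges in distribution under $\rho$ to a law $\varpi$, then for every bounded continuous $\Phi$
\[
\lim_{r\to0}\EE_\rho[\Phi(\N_r)]=\int_\Gamma\EE[\Phi(\Z_{\alpha,\beta})]\,d\varpi(\alpha,\beta).
\]
This happens in each of the following cases:
\begin{itemize}
\item[(a)] $d_\mu<d_\nu$, with $\varpi=\delta_{(1,0)}$;
\item[(b)] $d_\mu>d_\nu$, with $\varpi=\delta_{(0,1)}$;
\item[(c)] $d_\mu=d_\nu$ and $\mu,\nu$ are not both of maximal entropy, with $\varpi=\frac12(\delta_{(1,0)}+\delta_{(0,1)})$;
\item[(d)] $d_\mu=d_\nu$, $\lambda_X=\lambda_Y$ and both measures are of maximal entropy, with $\varpi$ finitely supported in $(0,1]^2$.
\end{itemize}
\end{corollary}

\begin{proof}
By Lemma~\ref{short}, the measure of the set $\{\eta_r\le r^{\epsilon/2}\}$ tends to $1$. By Corollary~\ref{cond} and the compactness of $\Gamma$, the difference $\EE_{r,z}[\Phi(\N_r^z)]-\EE[\Phi(\Z_{\alpha_r(z),\beta_r(z)})]$ tends to $0$ uniformly on this set. Integrating in $z$ proves the first assertion.

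The law $\varpi$ is identified as in \cite{PS}, from $(\alpha_r,\beta_r)=(\min(1,p/q),\min(1,q/p))$. By the Gibbs property,
\[
\log(p/q)=(d_\nu-d_\mu)|\log r|+\Sigma_r^X(x)-\Sigma_r^Y(y)+O(1),
\]
where $\Sigma^X_r$ and $\Sigma^Y_r$ are centred Birkhoff sums of the two potentials, of lengths asymptotically proportional to $|\log r|$. The ergodic theorem gives (a) and (b). In case (c) one of the potentials is not cohomologous to a constant, so $\log(p/q)/\sqrt{|\log r|}$ has a nondegenerate centred Gaussian limit. In case (d), Parry's formula gives the measure $u_{b_0}v_{b_k}e^{-kH}$ to a cylinder $[b_0\dots b_k]$, where $H$ is the entropy and $u,v$ are the Perron vectors. The exponential factors cancel in $p/q$. This ratio is therefore a fixed positive function of the four end letters of $A$ and $D$, whose joint law converges by mixing.
\end{proof}

\section{Approximation of moments of the return process}\label{secmom}

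Let $P$ be the transfer operator of $(X,f,\mu)$, so that $\mu(w\cdot w'\circ f)=\mu(Pw\cdot w')$. It acts on the space $\mathcal B$ of complex H\"older functions having the same exponent as the potential. The norm $\|w\|$ is the supremum norm plus the H\"older seminorm. Put $\Pi w:=\mu(w)1$ and, for $u\in\mathbb C$, $P_uw:=P(e^{iuh}w)$. Then $u\mapsto P_u$ is entire and $P_u^kw=P^k(e^{iuh_k}w)$. We use three textbook facts (see \cite[Chapters 2--4]{PP} and \cite{GH}).
\begin{itemize}
\item[(P1)] For every cylinder $E$ of length $k$, $\|P^k(1_Ew)\|\le C\mu(E)\|w\|$.
\item[(P2)] For small complex $u$, $P_u=\kappa_u\Pi_u+N_u$, where $\Pi_u$ is a projection, $\Pi_uN_u=N_u\Pi_u=0$, $\|N_u^k\|\le C\vartheta^k$ for some $\vartheta<1$, and
\[
\Pi_u=\Pi+O(|u|),\qquad \kappa_u=1-\sigma^2u^2/2+O(|u|^3).
\]
\item[(P3)] If $u$ is real and $I-P_u$ is not invertible, then $e^{iuh}=w\circ f/w$ for a continuous $w$ of modulus one. If $\sigma=0$, then $h=w\circ f-w$ for a continuous $w$.
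\end{itemize}
Evaluating (P3) on periodic orbits and using (IV), we see that $\sigma>0$ and that $I-P_u$ is invertible for real $u$ with $0<|u|\le\pi$.

Let $\phi_t$ be the density of $B_t$. The Green function $G_\lambda=\int_0^\infty e^{-\lambda t}\phi_t\,dt$, given explicitly in the introduction, satisfies
\begin{equation}\label{FG}
\int_\RR e^{i\zeta s}G_\lambda(s)\,ds=\frac1{\lambda+\sigma^2\zeta^2/2}\qquad\text{for }|\mathrm{Im}\,\zeta|<\sqrt{2\lambda}/\sigma .
\end{equation}
The next lemma is our only asymptotic estimate on the walk.

\begin{lemma}\label{green}
Let $c>0$ and $\lambda\ge\sigma^2c^2$. For real $n>0$ and $\ell\in\ZZ$ put $\omega:=e^{-\lambda/n}$ and $R_\ell w:=\sum_{k\ge0}\omega^kP^k(1_{\{h_k=\ell\}}w)$. Then, in operator norm on $\mathcal B$,
\[
\lim_{n\to\infty}\ \sup_{\ell\in\ZZ}\ e^{c|\ell|/\sqrt n}\,\big\|n^{-1/2}R_\ell-G_\lambda(\ell/\sqrt n)\,\Pi\big\|=0 .
\]
\end{lemma}

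\begin{proof}
Fix $c'\in\{c,-c\}$. For real $v$ put $\zeta:=v+ic'$, $u:=\zeta/\sqrt n$ and
\[
U_n(v):=\frac1n(I-\omega P_u)^{-1}\,1_{\{|v|\le\pi\sqrt n\}},\qquad U(v):=\frac{\Pi}{\lambda+\sigma^2\zeta^2/2}.
\]
We first show that $U_n$ is well defined for large $n$ and tends to $U$ in $L^1(\RR)$. By (P2), for small $u$,
\[
n(1-\omega\kappa_u)=n(1-\omega)+\omega\sigma^2\zeta^2/2+O(|u|\,|\zeta|^2).
\]
Since $\mathrm{Re}(\lambda+\sigma^2\zeta^2/2)\ge(\lambda+\sigma^2v^2)/2$, there is $u_1>0$ such that this quantity has real part at least $(\lambda+\sigma^2v^2)/4$ whenever $|u|\le u_1$ and $n$ is large. In that range
\[
(I-\omega P_u)^{-1}=(1-\omega\kappa_u)^{-1}\Pi_u+O(1).
\]
If $|u|>u_1$ and $|v|\le\pi\sqrt n$, then $I-\omega P_u$ is within $o(1)$ of the compact family of invertible operators $\{I-P_\theta:\theta\in\RR,\ u_1/2\le|\theta|\le\pi\}$, so its inverse is $O(1)$. As $1/n=O(1/(1+v^2))$ for $|v|\le\pi\sqrt n$, we get $\|U_n(v)\|\le C/(1+v^2)$ for all $v$. Moreover $U_n(v)\to U(v)$ for each $v$. By dominated convergence, $\int\|U_n-U\|\,dv\to0$.

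Next, $\omega|\kappa_{ic'/\sqrt n}|=1-(\lambda-\sigma^2c^2/2)/n+o(1/n)<1$ for large $n$, so the series $\sum_k\omega^kP^k(e^{-c'h_k/\sqrt n})$ converges uniformly. It dominates, and so justifies, the expansion
\[
(I-\omega P_u)^{-1}w=\sum_{k\ge0}\omega^kP_u^kw=\sum_{\ell\in\ZZ}e^{iu\ell}R_\ell w .
\]
Inverting this Fourier series and the Fourier transform \eqref{FG}, we obtain, with $s=\ell/\sqrt n$,
\[
e^{-c's}\big(n^{-1/2}R_\ell-G_\lambda(s)\Pi\big)=\frac1{2\pi}\int_\RR e^{-ivs}\big(U_n(v)-U(v)\big)\,dv .
\]
The two choices of $c'$ give the lemma.
\end{proof}

\begin{remark}
Away from $u=0$ we only used that $1$ is not in the spectrum of $P_u$, whereas \cite[Proposition 4.1]{PS} requires a spectral radius smaller than $1$. For the classical $T,T^{-1}$ transformation, where $h=\pm1$ on the full $2$-shift, one has $P_\pi=-P$. This example satisfies (IV), and is therefore covered.
\end{remark}

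From now on $n=n_r(z)$ and $a:=p\sqrt n=\sqrt{\alpha_r}$. The symbols $o$ and $O$ refer to $r\to0$. They are uniform in $z$, in the levels $\ell$, and in the set $S$ introduced below. Since $p^{-1}\le n\le p^{-2}$, \eqref{gibbs} gives for small $r$
\[
a\le1,\qquad M\le\Delta=o(\sqrt n).
\]
Let $\Pi_Aw:=\mu(w|A)1$. This operator has norm $1$ on $\mathcal B$.

\begin{lemma}\label{return}
Let $c,\lambda,\omega$ be as in Lemma~\ref{green}. There are operators $T^\lambda_\ell$ on $\mathcal B$ such that
\begin{gather}
T^\lambda_\ell w=\sum_{k\ge1}\omega^kP^k(1_{\{h_k=\ell\}}1_Aw)\quad\text{on the set }A,\label{T1}\\
\big\|T^\lambda_\ell-a\,G_\lambda(\ell/\sqrt n)\,\Pi_A\big\|\le e^{-c|\ell|/\sqrt n}\big(a\,o(1)+b_\ell\big),\label{T2}
\end{gather}
where the numbers $b_\ell\ge0$ do not depend on $\lambda$, and $b:=\sum_\ell b_\ell=O(\min(1,M\eta_r^X))$.
\end{lemma}

\begin{proof}
For $1\le k\le M$ let $A_k:=[x_0\dots x_{k-1}]$ and $J_kw:=P^k(1_{A_k}w)$. By (III), $h_k$ equals $h_k(x)$ on $A_k$. Let $\mathcal O$ be the set of $1\le k<M$ such that $A\cap f^{-k}A\ne\emptyset$. For $k\in\mathcal O$, the set $A_k\cap f^{-k}A$ is a cylinder of length $k+M$ which meets $A$, so it equals $A\cap f^{-k}A$. Hence \eqref{T1} holds for
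\[
T^\lambda_\ell:=\omega^MR_{\ell-h_M(x)}J_M+\sum_{k\in\mathcal O\,:\,h_k(x)=\ell}\omega^kJ_k ,
\]
where the first term accounts for all $k\ge M$.

We have $\|J_M\|=O(p)$ by (P1), and $\Pi J_M=p\,\Pi_A$. Also $\omega^M\to1$. Since $h_M(x)=o(\sqrt n)$, shifting $\ell$ by $h_M(x)$ changes $G_\lambda(\ell/\sqrt n)$ and $e^{-c|\ell|/\sqrt n}$ by factors $1+o(1)$. As $G_\lambda(s)=O(e^{-c|s|})$, Lemma~\ref{green} shows that the first term is within $a\,o(1)e^{-c|\ell|/\sqrt n}$ of $aG_\lambda(\ell/\sqrt n)\Pi_A$.

Thus \eqref{T2} holds with $b_\ell:=e^{c|\ell|/\sqrt n}\sum_{k\in\mathcal O:\,h_k(x)=\ell}\|J_k\|$. By (P1), $b=O(\sum_{k\in\mathcal O}\mu(A_k))$. By \eqref{gibbs} this sum is bounded, and each of its terms is at most $C\mu(f^{-k}A|A)\le C\eta_r^X$.
\end{proof}

We turn to the scenery. For $S\subset\ZZ$ and $y'\in Y$ let
\[
\xi_S:=a\sum_{\ell\in S}\delta_{\ell/\sqrt n},\qquad S(y'):=\{\ell\in\ZZ:g^\ell(y')\in D\}.
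\]
Given a partition $\I$ of $\{0,\dots,m\}$ into $j+1$ blocks, number the blocks $0,\dots,j$ in the order of their least elements, and let $\I(i)$ be the number of the block containing $i$. For $\Psi\colon\RR^m\to\RR$ put $\Psi_\I(s_1,\dots,s_j):=\Psi(s_{\I(1)},\dots,s_{\I(m)})$, where $s_0:=0$, and
\begin{equation}\label{defM}
\M_{\alpha,\beta}(\Psi):=\sum_{\I}\alpha^{(m-j)/2}\beta^{j}\int_{\RR^j}\Psi_\I\,,\qquad j=\#\I-1 .
\end{equation}
Here $0^0=1$, and the integral means $\Psi(0)$ when $j=0$.

\begin{lemma}\label{scenery}
If $\Psi\colon\RR^m\to\RR$ is continuous and decreases exponentially at infinity, then
\[
\int\xi_{S(y')}^{\otimes m}(\Psi)\,d\nu(y'|D)=\M_{\alpha_r,\beta_r}(\Psi)+o(1)+O(\Delta^m\eta_r^Y).
\]
\end{lemma}

\begin{proof}
Sort the $m$-tuples of levels according to which entries are equal to each other or to $0$. The left side becomes
\[
\sum_\I a^m\sum_{\ell_1,\dots,\ell_j}\Psi_\I(\boldsymbol\ell/\sqrt n)\ \nu\Big(\bigcap_{k=1}^jg^{-\ell_k}D\,\Big|\,D\Big),
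\]
where $\ell_1,\dots,\ell_j$ are distinct and nonzero. Fix $\I$. For any $\boldsymbol\ell\in\ZZ^j$, cut the set $\{0,\ell_1,\dots,\ell_j\}$ at its gaps longer than $\Delta$, and say that $\boldsymbol\ell$ has type $i$ if this produces $i+1$ groups. Choose one entry in each of the $i$ groups not containing $0$. Every other entry then has $O(\Delta)$ possible values, so
\begin{equation}\label{count}
\sum_{\boldsymbol\ell\text{ of type }i}|\Psi_\I(\boldsymbol\ell/\sqrt n)|=O(n^{i/2}\Delta^{j-i}).
\end{equation}
Note also that $a^mq^i=a^{m-i}\beta_r^i\,n^{-i/2}\le n^{-i/2}$.

By (II), the measure of $D\cap\bigcap_kg^{-\ell_k}D$ factorizes over the groups, up to a factor $1+o(1)$. A group with one element contributes $q$, and a larger group contributes at most $q\eta_r^Y$. For distinct nonzero levels of type $i<j$, the conditional measure is therefore $O(q^i\eta_r^Y)$. By \eqref{count}, these terms sum to $O(\Delta^m\eta_r^Y)$.

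For type $j$ the conditional measure is $(1+o(1))q^j$. These terms sum to
\[
a^{m-j}\beta_r^j\ n^{-j/2}\sum_{\boldsymbol\ell\text{ of type }j}\Psi_\I(\boldsymbol\ell/\sqrt n)+o(1).
\]
By \eqref{count}, extending the sum to all of $\ZZ^j$ costs $O(\Delta/\sqrt n)=o(1)$. We are left with a Riemann sum for $\int\Psi_\I$.
\end{proof}

For a sequence $(s_j)_{j\ge1}$ we write $s'_j:=s_j-s_{j-1}$, with $s_0:=0$. The \emph{gap measure} of order $m$ of a simple point process $\N$ on $(0,\infty)$, and its Laplace transform, are
\[
\gamma^m:=\EE\Big[\sum_{\substack{s_1<\dots<s_m\\ \text{points of }\N}}\delta_{(s'_1,\dots,s'_m)}\Big],\qquad
\widehat\gamma^m(\bl):=\int e^{-\bl\cdot\mathbf t}\,d\gamma^m(\mathbf t),\quad\bl\in(0,\infty)^m .
\]
The points need not be consecutive. Write $\gamma^m_{r,z}$ and $\gamma^m_{\alpha,\beta}$ for the gap measures of $\N_r^z$ and $\Z_{\alpha,\beta}$. By Kac's formula (see Lemma~\ref{kac}), $\gamma^m_{\alpha,\beta}$ is absolutely continuous and
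\begin{equation}\label{limit}
\widehat\gamma^m_{\alpha,\beta}(\bl)=\M_{\alpha,\beta}(\Psi^\bl),\qquad\text{where}\quad\Psi^\bl(\mathbf s):=\prod_{j=1}^mG_{\lambda_j}(s'_j).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
In the first two steps, $m\ge1$ and $\bl\in(0,\infty)^m$ are arbitrary, and $c>0$ is such that $\sigma^2c^2\le\min_j\lambda_j$. We shall use the inequality
\begin{equation}\label{triangle}
\sum_{j=1}^m|s'_j|\ge\max_j|s_j|\ge\frac1m\sum_{j=1}^m|s_j| ,
\end{equation}
which shows in particular that $\Psi^\bl$ decreases exponentially.

\medskip\noindent\underline{Step 1: A frozen scenery.}
For $S\subset\ZZ$, let $\gamma^m_S$ be the gap measure under $\mu(\cdot|A)$ of
\[
\N^S(x'):=\sum_{k\ge1\,:\,f^k(x')\in A,\ h_k(x')\in S}\delta_{k/n}.
\]
Put $Q_{k,\ell}w:=P^k(1_{\{h_k=\ell\}}1_Aw)$. By duality, the conditional probability of being in $A$ at the times $k_1<\dots<k_m$, at the respective levels $\ell_1,\dots,\ell_m$, is $\mu(Q_{k'_m,\ell'_m}\cdots Q_{k'_1,\ell'_1}1\,|A)$. Multiply by $\prod_je^{-\lambda_jk'_j/n}$ and sum over all $k'_j\ge1$. Since only values on $A$ matter at each stage, \eqref{T1} gives the exact formula
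\[
\widehat\gamma^m_S(\bl)=\sum_{\boldsymbol\ell\in S^m}\mu\big(T^{\lambda_m}_{\ell'_m}\cdots T^{\lambda_1}_{\ell'_1}1\,\big|A\big).
\]
If every $T^{\lambda_j}_{\ell'_j}$ is replaced by $aG_{\lambda_j}(\ell'_j/\sqrt n)\Pi_A$, the sum becomes $\xi_S^{\otimes m}(\Psi^\bl)$. Replace the factors one at a time. By \eqref{T2} and \eqref{triangle}, the error is at most a constant times
\[
\sum_{i=1}^m\ \sum_{\boldsymbol\ell\in S^m}\big(a\,o(1)+b_{\ell'_i}\big)\prod_{j\ne i}\big(a+b_{\ell'_j}\big)\prod_{j=1}^me^{-c|\ell_j|/(m\sqrt n)} .
\]
Let $W_S:=\int e^{-c|s|/m}\,d\xi_S(s)$, and sum successively over $\ell_m,\dots,\ell_1$. The index $i$ contributes at most $o(1)W_S+b$, and each other index at most $W_S+b$. As $b=O(1)$, we conclude that for every $S\subset\ZZ$
\begin{equation}\label{quenched}
\big|\widehat\gamma^m_S(\bl)-\xi_S^{\otimes m}(\Psi^\bl)\big|\le\big(o(1)+O(b)\big)(1+W_S^m).
\end{equation}

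\medskip\noindent\underline{Step 2: Average over the scenery.}
We have $\N_r^z(x',y')=\N^{S(y')}(x')$, and $x',y'$ are independent under $\rho(\cdot|A\times D)$. Integrate \eqref{quenched} with respect to $\nu(\cdot|D)$. Apply Lemma~\ref{scenery} to $\Psi^\bl$, and also to $\prod_je^{-c|s_j|/m}$, which shows that $W_S^m$ has mean $O(1+\Delta^m\eta_r^Y)$. Using \eqref{limit} and $b=O(\min(1,\Delta\eta_r^X))$, we obtain
\begin{equation}\label{annealed}
\widehat\gamma^m_{r,z}(\bl)=\widehat\gamma^m_{\alpha_r,\beta_r}(\bl)+o(1)+O\big(\Delta^m\eta_r(z)\big).
\end{equation}

\medskip\noindent\underline{Step 3: From Laplace transforms to moments.}
Now let $m$ be as in the theorem. The polynomial $\Theta(\N)$ is a fixed linear combination of products $\prod_v\binom{\N((t_{v-1},t_v])}{j_v}$, with $1\le j:=\sum_vj_v\le m$. Such a product counts the increasing $j$-tuples of points of $\N$ in the box $\prod_v(t_{v-1},t_v]^{j_v}$. Hence $\EE[\Theta(\N)]$ is a fixed linear combination of numbers $\gamma^j(H)$, where $j\le m$ and $H$ is a polyhedron in $[0,\infty)^j$ on which the sum of the coordinates is at most $t_K$. This has two consequences.

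First, $\gamma^j(H)\le e^{t_K}\widehat\gamma^j(1,\dots,1)$. So by \eqref{annealed} and \eqref{limit}, the left side $e_r(z)$ of \eqref{bound} satisfies
\begin{equation}\label{apriori}
e_r(z)=O\big(1+\Delta^m\eta_r(z)\big).
\end{equation}

Second, $\EE[\Theta(\N)]$ converges to $\EE[\Theta(\Z_{\alpha,\beta})]$ along any sequence of simple point processes for which $\widehat\gamma^j\to\widehat\gamma^j_{\alpha,\beta}$ pointwise for all $j\le m$. Indeed, by the continuity theorem for Laplace transforms \cite[Chapter 5]{Kallenberg}, the finite measures $e^{-(s_1+\dots+s_j)}d\gamma^j(\mathbf s)$ then converge weakly, and their absolutely continuous limit does not charge $\partial H$. Since \eqref{defM} is continuous in $(\alpha,\beta)$, this proves the last assertion of the theorem.

Define
\[
\eps(r):=\sup_z\big(e_r(z)-|\log r|\,\Delta^m\eta_r(z)\big)^+ ,
\]
so that \eqref{bound} holds. For $r$ bounded away from $0$, $n_r$ is bounded, and hence so is $\eps(r)$. Suppose that $\eps(r)$ does not tend to $0$. Then there are $\delta>0$ and a sequence of pairs $(r,z)$, with $r\to0$, along which
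\[
e_r(z)\ge\delta+|\log r|\,\Delta^m\eta_r(z).
\]
Together with \eqref{apriori}, this forces $\Delta^m\eta_r(z)\to0$. Along a subsequence, $(\alpha_r,\beta_r)$ converges to some $(\alpha,\beta)\in\Gamma$. By \eqref{annealed}, both $\widehat\gamma^j_{r,z}$ and $\widehat\gamma^j_{\alpha_r,\beta_r}$ then converge pointwise to $\widehat\gamma^j_{\alpha,\beta}$, for all $j\le m$. Hence $e_r(z)\to0$, a contradiction.
\end{proof}

\section{Case of the $\ZZ$-extension}\label{secZ}

The $\ZZ$-extension of $f$ by $h$ is the map $\widetilde F(x,\ell):=(f(x),\ell+h(x))$ of $X\times\ZZ$. Its return process is
\[
\widetilde\N_r(x):=\sum_{k\ge1\,:\,\widetilde F^k(x,0)\in B_r^X(x)\times\{0\}}\delta_{k\mu(B_r^X(x))^2}.
\]
It corresponds to the scenery $S=\{0\}$, so the following form of \cite[Theorems 3.10 and 5.1]{PS} needs no new estimate.

\begin{theorem}
Assume (I), (III) and (IV), and let $\Theta$ and $m$ be as in Theorem~\ref{main}. Then, uniformly in $x$ as $r\to0$,
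\[
\Big|\EE_\mu\big[\Theta(\widetilde\N_r)\,\big|B_r^X(x)\big]-\EE\big[\Theta(\Z_{1,0})\big]\Big|\le|\log r|^{2m+1}\eta_r^X(x)+o(1).
\]
Moreover $\widetilde\N_r$ converges in distribution to $\Z_{1,0}$ under $\mu$, and under $\mu(\cdot|B_r^X(x))$ for $\mu$-almost every $x$.
\end{theorem}

\begin{proof}
The only property of $n$ used in Lemma~\ref{return} and in Step~1 is $p^{-1}\le n\le p^{-2}$. Take $n=p^{-2}$ and $S=\{0\}$. Then $\widetilde\N_r=\N^S$ on $A$, $\xi_S=\delta_0$ and $W_S=1$. Since $\M_{1,0}(\Psi)=\Psi(0)$, the estimate \eqref{quenched} is already \eqref{annealed}, with $(\alpha_r,\beta_r)=(1,0)$ and with $\eta_r^X$ in place of $\eta_r$. Step~3 gives the bound. The convergences follow from it and from Lemma~\ref{short}, as in Corollaries~\ref{cond} and~\ref{uncond}.
\end{proof}

\appendix
\section{Moments of the limit process}

We use two classical identities. The first is Mecke's formula \cite[Chapter 4]{LP}: the $m$-tuples of distinct points of a Poisson process with diffuse mean measure $\Lambda$ have mean measure $\Lambda^{\otimes m}$. The second is Kac's moment formula \cite{FP}: for $s_1,\dots,s_m\in\RR$,
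\begin{equation}\label{kacformula}
\EE\big[dL_{t_1}(s_1)\cdots dL_{t_m}(s_m)\big]=\prod_{j=1}^m\phi_{t'_j}(s'_j)\,dt_j\qquad\text{on }\{0<t_1<\dots<t_m\}.
\end{equation}
It expresses the Markov property, given that $dL_t(s)$ is carried by $\{t:B_t=s\}$ and has mean $\phi_t(s)\,dt$.

\begin{lemma}\label{kac}
The process $\Z_{\alpha,\beta}$ is simple, its gap measures are absolutely continuous, and \eqref{limit} holds.
\end{lemma}

\begin{proof}
The function $t\mapsto\Lambda_t$ is finite and continuous, so $\Z_{\alpha,\beta}$ is simple. By Mecke's formula, its increasing $m$-tuples have mean measure $\EE[d\Lambda_{t_1}\cdots d\Lambda_{t_m}]$. By \eqref{kacformula} and the independence of $B$ and $\xi_{\alpha,\beta}$, the measure $\gamma^m_{\alpha,\beta}$ has the density
\[
(t'_1,\dots,t'_m)\longmapsto\EE\int\prod_{j=1}^m\phi_{t'_j}(s'_j)\,d\xi_{\alpha,\beta}^{\otimes m}(\mathbf s).
\]
Its Laplace transform is therefore $\EE[\xi_{\alpha,\beta}^{\otimes m}(\Psi^\bl)]$. If $\alpha=0$, this is $\int\Psi^\bl=\M_{0,1}(\Psi^\bl)$. If $\alpha>0$, sort the $m$-tuples of atoms of $\delta_0+\mathcal P$ according to which entries are equal to each other or to $0$. Mecke's formula gives $\alpha^{m/2}\sum_\I(\beta/\sqrt\alpha)^j\int\Psi^\bl_\I$, which is $\M_{\alpha,\beta}(\Psi^\bl)$.
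\end{proof}

\begin{lemma}\label{growth}
For every $t>0$ there is $C_t$ such that $\EE[\Z_{\alpha,\beta}((0,t])^m]\le(C_tm)^{2m}$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Take $\bl=(1,\dots,1)$ and $C:=\max(1,G_1(0))$. In $\Psi^\bl_\I$, keep the factor $G_1(s_{\I(i)}-s_{\I(i-1)})$ when $i\ge1$ is the least element of its block, in which case $\I(i-1)<\I(i)$. Bound the other factors by $C$. Integrating successively in $s_j,\dots,s_1$ and using $\int G_1=1$ gives $\int\Psi^\bl_\I\le C^m$. There are at most $(m+1)!$ partitions, so $V:=\Z_{\alpha,\beta}((0,t])$ satisfies
\[
\EE\binom Vm\le e^t\,\widehat\gamma^m_{\alpha,\beta}(\bl)\le e^tC^m(m+1)!\,.
\]
It remains to note that $V^m\le m^m\big(1+\binom Vm\big)$ and $(m+1)!\le(2m)^m$.
\end{proof}

\end{document}
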